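\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\res}{\operatorname*{res}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}

\title{Elliptic zeta values as sums of residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Felder and Varchenko on the
three-term relations and the limits of elliptic zeta values. The three
terms of the modular relation are the sums of the residues of one
elementary function along three lines. The argument is the same for all
weights, and the residue at the origin is the correction term in
weights $1$, $2$, $3$. The limits follow from the trapezoidal rule.
\end{abstract}
\maketitle

\section{Introduction}
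Fix an integer $k\geq1$ and consider the series
\[
D_k(q)=\frac{(-2\pi i)^k}{(k-1)!}\sum_{j,n=1}^\infty j^{k-1}q^{jn},
\qquad |q|<1.
\]
Up to the factor in front, its coefficients are sums of powers of
divisors. For even $k\geq4$, the Eisenstein series
$G_k(\tau)=\zeta(k)+D_k(e^{2\pi i\tau})$ satisfies
$G_k(-1/\tau)=\tau^kG_k(\tau)$, see \cite{Serre}. Felder and Varchenko
\cite{FV2} found a substitute for this law that holds for both parities
of $k$. Their {\em elliptic zeta values} $Z_k(\tau,\sigma)$ satisfy two
three-term relations, and degenerate first to $D_k$ and then to
$\zeta(k)$. They derive this from the modular properties \cite{FV1} and
the classical limit of the elliptic gamma function. Their paper also
contains Zagier's direct proof of the three-term relations, which
rearranges a triple lattice sum if $k\geq5$ is odd and relies on
Eisenstein series if $k$ is even.

In this note we observe that $Z_k(\tau,\sigma)$ is, up to a constant
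factor, the sum of the residues of
\[
\frac{z^{k-1}}
{(e^{2\pi iz}-1)(e^{-2\pi i\tau z}-1)(e^{2\pi i\sigma z}-1)}
\]
at the non-zero integers. The modular relation then says that all
residues of this function add up to zero. Besides calculus, our proof
uses only the residue theorem and, for the limits, the partial fraction
expansion of the cotangent.

The techniques are classical. Transformation laws have been proved by
summing residues since Cauchy, a well-known example being Siegel's
treatment of the eta function \cite{Si}. The closest precedents are the
papers of Narukawa \cite{N} and of Komori, Matsumoto and Tsumura
\cite{KMT}, which we discuss in Section \ref{s-earlier}.
Euler--Maclaurin summation is a standard way to study series such as
$D_k$ near $q=1$, see \cite{Z}.

\section{Elliptic zeta values}
Write $H=\{\tau:\im\tau>0\}$. For $\tau,\sigma\in H$ put
$q=e^{2\pi i\tau}$, $r=e^{2\pi i\sigma}$ and
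\begin{equation}\label{e-def}
Z_k(\tau,\sigma)=-c_k\sum_{j=1}^\infty j^{k-1}
\frac{q^j-(-1)^kr^j}{(1-q^j)(1-r^j)}\,,
\qquad c_k=\frac{(2\pi i)^k}{(k-1)!}\,.
\end{equation}

\begin{thm}\label{t-main} $($\cite{FV2}, Theorem 3.1$)$
\begin{enumerate}
\item[(i)] If $k\geq4$ and $\tau,\sigma,\sigma/\tau\in H$, then
\begin{align}
Z_k(\tau,\sigma)&=Z_k(\tau,\tau+\sigma)+Z_k(\tau+\sigma,\sigma),
\label{e-first}\\
Z_k(\tau,\sigma)&=
\tau^{-k}Z_k\left(-\frac1\tau,\frac\sigma\tau\right)
+(-\sigma)^{-k}Z_k\left(-\frac\tau\sigma,-\frac1\sigma\right).
\label{e-second}
\end{align}
\item[(ii)] If $k\geq2$, then
$\lim_{\sigma\to0}\lim_{\tau\to i\infty}\sigma^kZ_k(\tau,\sigma)
=\zeta(k)$.
\item[(iii)] With the principal branch of the logarithm,
\[
\lim_{\sigma\to0}\lim_{\tau\to i\infty}
\bigl(\sigma Z_1(\tau,\sigma)+\ln(-2\pi i\sigma)\bigr)=\gamma,
\]
where $\gamma=\lim_{N\to\infty}(\sum_{n=1}^N1/n-\ln N)$.
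\end{enumerate}
\end{thm}

Part (i) is proved in Section \ref{s-relations}, and parts (ii) and
(iii) in Section \ref{s-limits}.
\medskip

\noindent{\bf Remark on the limit $\sigma\to0$.}
The mode of approach is not specified in \cite{FV2}. We use the usual
notion of convergence to the cusp $0$, namely
$\im(-1/\sigma)\to\infty$. This includes every approach within a sector
$\theta\leq\arg\sigma\leq\pi-\theta$, $\theta>0$, as well as some
tangential ones. The condition $|\sigma|\to0$ alone would make the
statement false. Indeed, for even $k\geq4$ the law for $G_k$ shows that
the inner limit in (ii), which is $\sigma^kD_k(r)$, equals
$(1-\sigma^k)\zeta(k)+D_k(e^{-2\pi i/\sigma})$. Along
$\sigma=-1/(n+iy)$, $n=1,2,\dots$, with any fixed $y>0$, this tends to
$\zeta(k)+D_k(e^{-2\pi y})\neq\zeta(k)$.

\section{The three-term relations}\label{s-relations}
Let $b(z)=1/(e^{2\pi iz}-1)$. For integers $j\neq0$ we have
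\begin{equation}\label{e-terms}
b(-j\tau)b(j\sigma)=\frac{-q^j}{(1-q^j)(1-r^j)}\,,\qquad
b(j\tau)b(-j\sigma)=\frac{-r^j}{(1-q^j)(1-r^j)}\,.
\end{equation}
So the two halves of the numerator in \eqref{e-def} come from the terms
$j$ and $-j$ of one absolutely convergent series,
\begin{equation}\label{e-bilateral}
Z_k(\tau,\sigma)=c_k\sum_{j\neq0}j^{k-1}b(-j\tau)b(j\sigma),
\end{equation}
in which the parity of $k$ plays no role.

\begin{proposition}\label{p-res}
Let $k\geq1$ and $\tau,\sigma,\sigma/\tau\in H$, and set
\[
F(z)=2\pi i\,c_k\,z^{k-1}b(z)b(-\tau z)b(\sigma z).
\]
Then
\[
Z_k(\tau,\sigma)
-\tau^{-k}Z_k\left(-\frac1\tau,\frac\sigma\tau\right)
-(-\sigma)^{-k}Z_k\left(-\frac\tau\sigma,-\frac1\sigma\right)
+\res_{z=0}F=0.
\]
\end{proposition}

\noindent{\it Proof:}
The poles of $b$ are the integers. They are simple, with residue
$1/(2\pi i)$. As the lines $\R$, $\tau^{-1}\R$, $\sigma^{-1}\R$ are
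distinct, the non-zero poles of $F$ are simple, and their residues are
\begin{align*}
\res_{z=j}F&=c_k\,j^{k-1}b(-j\tau)\,b(j\sigma),\\
\res_{z=j/\tau}F&=-\tau^{-k}c_k\,j^{k-1}b(j/\tau)\,b(j\sigma/\tau),\\
\res_{z=-j/\sigma}F&=
-(-\sigma)^{-k}c_k\,j^{k-1}b(j\tau/\sigma)\,b(-j/\sigma),
\end{align*}
where $j$ runs over the non-zero integers. By \eqref{e-bilateral}, the
claim is that the sum of all residues of $F$ vanishes. It is therefore
enough to find radii $R_n\to\infty$ with $\oint_{|z|=R_n}F\,dz\to0$.

The absolute values of the poles lie in three arithmetic progressions,
so each interval $[n,n+1]$ contains a bounded number of them. They cut
the interval into pieces, and we let $R_n$ be the midpoint of a longest
piece. Then on all the circles $|z|=R_n$ the numbers $z$, $-\tau z$,
$\sigma z$ stay at some fixed distance $\delta>0$ or more from $\Z$.
On the set $\mathrm{dist}(w,\Z)\geq\delta$ the function $b(w)$ is
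bounded, since it is periodic and has limits as $\im w\to\pm\infty$.
Hence so is $e^{2\pi iw}b(w)=1+b(w)$, and on this set
\begin{equation}\label{e-bound}
|b(w)|\leq C\min(1,e^{2\pi\im w}).
\end{equation}

Since $0<\arg\tau<\arg\sigma<\pi$, the rays through $1$, $\sigma$,
$-\tau$ divide the plane into three angles, each smaller than $\pi$.
Thus for every $z\neq0$ one of $z$, $\sigma z$, $-\tau z$ has negative
imaginary part. By compactness of the unit circle, the least of the
three imaginary parts is at most $-\epsilon|z|$, with $\epsilon>0$
independent of $z$. Now \eqref{e-bound} gives
$F(z)=O(R_n^{k-1}e^{-2\pi\epsilon R_n})$ on $|z|=R_n$, and the
integrals tend to zero.
\hfill$\square$
\medskip

\noindent{\it Proof of Theorem \ref{t-main} (i):}
If $k\geq4$, then $F$ is regular at the origin, so the proposition is
\eqref{e-second}. Relation \eqref{e-first} holds term by term in
\eqref{e-bilateral}, for every $k\geq1$. Indeed, by \eqref{e-terms} it
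reduces to
\[
\frac{u}{(1-u)(1-v)}=\frac{u}{(1-u)(1-uv)}+\frac{uv}{(1-uv)(1-v)}\,,
\qquad u=q^j,\quad v=r^j,
\]
that is, to $1-uv=(1-v)+v(1-u)$.
\hfill$\square$
\medskip

For the remaining weights we only have to read off the residue at $0$.

\begin{thm}\label{t-low} $($\cite{FV2}, Theorem 4.2$)$
For $k=1,2,3$ and $\tau,\sigma,\sigma/\tau\in H$, relation
\eqref{e-first} holds as it stands, and \eqref{e-second} holds with
$i\pi a_k$ added to its right-hand side, where
\[
a_1=\frac{1+\tau^2+\sigma^2+3(\sigma-\tau-\tau\sigma)}{6\tau\sigma}\,,
\qquad a_2=\frac{\tau-\sigma-1}{\tau\sigma}\,,
\qquad a_3=\frac1{\tau\sigma}\,.
\]
\end{thm}

\noindent{\it Proof:}
Put $w=2\pi iz$ and $B(w)=w/(e^w-1)=1-w/2+w^2/12+\cdots$. Then
\begin{align*}
-F(z)\,dz
&=\frac{2\pi i}{(k-1)!}\,
\frac{B(w)B(-\tau w)B(\sigma w)}{\tau\sigma}\,w^{k-4}\,dw\\
&=\frac{i\pi}{(k-1)!}\,(2a_3+a_2w+a_1w^2+\cdots)\,w^{k-4}\,dw.
\end{align*}
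So $-\res_{z=0}F=i\pi a_k$, and Proposition \ref{p-res} applies.
\hfill$\square$

\section{The classical limit}\label{s-limits}
Put $t=-2\pi i\sigma$ and $y=\im(-1/\sigma)$, so that $\re t>0$ and
$|t|\leq2\pi/y$. Let
\[
g(x)=\frac{t}{e^{tx}-1}=t\sum_{j=1}^\infty e^{-jtx},\qquad x>0.
\]
For fixed $\sigma$ the series \eqref{e-def} converges uniformly in
$|q|\leq1/2$. Setting $q=0$ in it, we get
\begin{equation}\label{e-inner}
\lim_{\tau\to i\infty}\sigma^kZ_k(\tau,\sigma)=\sigma^kD_k(r)
=\frac{(-1)^{k-1}}{(k-1)!}\sum_{n=1}^\infty g^{(k-1)}(n).
\end{equation}
With $1/x$ in place of $g(x)$, the right-hand side would be
$\sum n^{-k}$. We therefore study the difference $h(x)=g(x)-1/x$.
\medskip

\noindent{\it Proof of Theorem \ref{t-main} (ii), (iii):}
The constants implied by $O$ depend only on $k$. We have
$h(x)=t\beta(tx)$, where $\beta(w)=1/(e^w-1)-1/w$ is regular at $0$.
So $h$ is smooth on $[0,\infty)$, and
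$h^{(\ell)}(0)=t^{\ell+1}\beta^{(\ell)}(0)\to0$ as $y\to\infty$, for
each $\ell\geq0$. For fixed $\sigma$, each $h^{(\ell)}(x)$ tends to $0$
as $x\to\infty$.

Since $g(x)=\pi\sigma\cot(\pi\sigma x)-t/2$, the expansion
$\pi\cot\pi w=\lim_{M\to\infty}\sum_{|m|\leq M}(w+m)^{-1}$ gives
\[
h^{(k+1)}(x)=(-1)^{k+1}(k+1)!\sum_{m\neq0}(x+m/\sigma)^{-k-2}.
\]
As $|\im(m/\sigma)|=|m|y$, the integral of $|x+m/\sigma|^{-k-2}$ over
$\R$ is at most $\pi(|m|y)^{-k-1}$. Hence
$\int_0^\infty|h^{(k+1)}|\,dx=O(y^{-k-1})$.

We apply to $f=h^{(k-1)}$ the trapezoidal rule
\begin{equation}\label{e-trap}
\sum_{n=1}^Nf(n)=\int_0^Nf\,dx+\frac{f(N)-f(0)}2
+\frac12\int_0^N\{x\}(1-\{x\})f''\,dx,
\end{equation}
where $\{x\}$ is the fractional part of $x$. (To check it, integrate
the last term by parts twice on each unit interval.) By the above, the
last term is $O(y^{-k-1})$, uniformly in $N$.

If $k\geq2$, we let $N\to\infty$ in \eqref{e-trap} and use
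\eqref{e-inner} to get
\[
(-1)^{k-1}(k-1)!\,\bigl(\sigma^kD_k(r)-\zeta(k)\bigr)
=-h^{(k-2)}(0)-\tfrac12h^{(k-1)}(0)+O(y^{-k-1}).
\]
If $k=1$, then $h$ has the primitive $\ln((1-e^{-tx})/x)$. Here the
principal logarithm is taken of a number in the right half-plane, and
its limit at $x=0$ is $\ln t$. So
$\int_0^Nh\,dx=\ln(1-e^{-tN})-\ln N-\ln t$. Adding $\ln N+\ln t$ to
both sides of \eqref{e-trap} and letting $N\to\infty$, we get
\[
\sigma D_1(r)+\ln t-\gamma=-\tfrac12h(0)+O(y^{-2}).
\]
In both cases the right-hand side tends to $0$ as $y\to\infty$.
\hfill$\square$

\section{Earlier proofs of the three-term relations}\label{s-earlier}
Zagier's proof (\cite{FV2}, Section 5) uses the Lipschitz formula to
turn $Z_k$, for odd $k\geq5$, into a signed sum of
$(\ell\tau+m\sigma+n)^{-k}$ over $\Z^3$, and then applies identities
between the signs. The rearrangement requires absolute convergence of
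the triple series, and for this reason the method was not carried out
there for $k=1,3$. Even weights are referred to the modularity of
$G_k$. Proposition \ref{p-res} takes the place of these separate cases,
and the only series in its proof is the one that defines $Z_k$.

Narukawa (\cite{N}, Sections 4 and 5) proves the modular property of
the elliptic gamma function, and of its higher analogues, from the
residues of $w^{-1}e^{\xi w}/\prod_\ell(e^{\omega_\ell w}-1)$. Up to
normalization, our $F$ is the $k$th derivative of this kernel in $\xi$,
at $\xi=\tau$ and $\omega=(1,\tau,\sigma)$. He first establishes
integral representations of the multiple sine function. He then sums
the residues in the upper and in the lower half-plane, for disjoint
ranges of $\xi$, and compares the two resulting products after analytic
continuation. To reach \eqref{e-second} from there, one still has to
take logarithms and Taylor coefficients as in \cite{FV2}. Another route
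to the same modular property, by double Mellin transforms, was recently
given by Lei and Li \cite{LL}.

Komori, Matsumoto and Tsumura (\cite{KMT}, Sections 2 and 4) obtain
functional equations for Barnes zeta functions by integrating similar
kernels over expanding circles, and the bound \eqref{e-bound} appears
in their proof. Their periods lie in a half-plane, and the decay comes
from an exponential numerator. When that numerator is absent, they
continue analytically in the exponent of $w$.

What we add to these methods is the use of \eqref{e-bilateral}, which
exhibits the elliptic zeta values themselves as sums of residues, for
the periods $1$, $-\tau$, $\sigma$. The hypothesis
$\tau,\sigma,\sigma/\tau\in H$ makes these periods surround the origin.
This is why $F$ decays in every direction, and why neither an auxiliary
special function nor analytic continuation is needed.

\end{document}
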